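\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{Acorollary}[Atheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SK}{\operatorname{SK}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\gb}{\mathbf g}
\newcommand{\fb}{\mathbf f}
\newcommand{\eb}{\mathbf e}
\newcommand{\cE}{\mathcal E}
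\newcommand{\cL}{\mathcal L}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ds}[2]{\langle #1,#2\rangle}

\title{Nielsen equivalence is undecidable in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely presented torsion-free metabelian group $G=M\rtimes\Z^\kappa$ in which no algorithm decides whether two generating $n$-tuples are Nielsen equivalent, nor whether they lie in the same T-system. Here $n$ is the rank of $G$ or the rank plus one. The obstruction lies in algebraic $K$-theory: there is a finitely generated commutative ring $R$ such that, for every $n\ge3$, it is undecidable whether a matrix in $\SL_n(R)$ is a product of elementary matrices. The proof turns systems of linear partial differential equations into exactness problems for K\"ahler differentials. As applications, we obtain finitely presented Steinberg groups over a commutative ring with unsolvable word problem, and a finitely generated commutative ring over which freeness of projective modules is undecidable.
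\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

\subsection{Nielsen equivalence related to elementary matrices}
Let $G$ be a finitely generated group and let $\rk(G)$ be the least size of a generating set. We write $\V_n(G)$ for the set of $n$-tuples that generate $G$, and call them \emph{generating $n$-vectors}. Such a vector is an epimorphism from the free group $F_n$ onto $G$, so it can be composed with automorphisms of $F_n$ and of $G$. The orbits of $\Aut(F_n)$ are the \emph{Nielsen equivalence classes}. The orbits of $\Aut(G)\times\Aut(F_n)$ are the \emph{$\T$-systems} \cite{NN51}. Two vectors are Nielsen equivalent exactly when they are connected by finitely many moves
\begin{equation}\label{EqMoves}
g_i\mapsto g_jg_i\quad(j\ne i),\qquad g_i\mapsto g_i^{-1}.
\end{equation}

In an Abelian group the Nielsen classes are distinguished by a determinant \cite{DG99,Oan11}. In a metabelian group one hopes for an answer in terms of commutative algebra; see \cite{Eva93} for general results. Guyot \cite{Guy18} pursued this for split extensions $M\rtimes C$ of an Abelian group by a cyclic group, relating Nielsen classes to orbits of unimodular rows over a quotient $R$ of $\Z[C]$. When $M\simeq R$, he found a complete invariant for generating pairs and deduced an algorithm that decides their Nielsen equivalence \cite[Section 1.2]{Guy18}. When moreover $C$ is infinite, he showed that the classes of generating triples map onto the special Whitehead group $\SK_1(R)$ \cite[Section 4.2]{Guy18}.

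It is natural to ask whether an effective classification exists once $C$ is replaced by any finitely generated Abelian group. There are reasons to expect one. Finitely generated metabelian groups have solvable word, conjugacy and subgroup membership problems \cite{Nos82,Rom74,BCR94}, although their Diophantine problem can be unsolvable \cite{Rmk79}. In particular, one can decide whether a tuple generates. Moreover, the familiar reason for Nielsen equivalence of arbitrary tuples to be undecidable in a group is an unsolvable membership problem (see the introduction of \cite{KW16}), and this cannot occur here. We show that the answer is nevertheless negative.

\subsection{Main results}
Throughout the article, $\cE$ is a fixed recursively enumerable set of positive integers. The undecidability statements follow by choosing $\cE$ non-recursive.

\begin{Atheorem}\label{ThA}
There are a finitely presented torsion-free group $G=M\rtimes Q$, with $M$ Abelian and $Q$ free Abelian of finite rank, and a computable sequence $(\gb_k)_{k\ge0}$ in $\V_{\rk(G)}(G)$, such that the following are equivalent for every $k\ge1$:
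\begin{itemize}
\item[$(i)$] $k\in\cE$.
\item[$(ii)$] $\gb_k$ and $\gb_0$ are Nielsen equivalent.
\item[$(iii)$] $\gb_k$ and $\gb_0$ lie in the same $\T$-system.
\item[$(iv)$] $(\gb_k,1)$ and $(\gb_0,1)$ are Nielsen equivalent.
\item[$(v)$] $(\gb_k,1)$ and $(\gb_0,1)$ lie in the same $\T$-system.
\end{itemize}
\end{Atheorem}

Thus both equivalence relations can be undecidable in a single group, even against one fixed vector, and even after adding a redundant generator.

The vectors $\gb_k$ are separated by an invariant in $\SK_1$, and most of the work consists in proving that this invariant cannot be computed. Let $\E_n(R)$ be the subgroup of $\SL_n(R)$ generated by the elementary matrices. Over a polynomial ring with coefficients in $\Z$ or in a field, the two groups coincide for $n\ge3$ \cite{Sus77}; over a field, factorizations are computed in \cite{PW95}. General finitely generated rings behave very differently.

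\begin{Atheorem}\label{ThB}
There are a finitely generated reduced commutative ring $R$, an element $x\in R$ and a matrix $A(t)\in\SL_2(R[t])$ such that the matrices $A_k=A(x^k)$, $k\ge1$, satisfy the following:
\begin{itemize}
\item[$(i)$] If $k\in\cE$, then $A_k\in\E_3(R)$.
\item[$(ii)$] If $k\notin\cE$, then $A_k$ has infinite order in $\SK_1(R)$.
\end{itemize}
In particular, if $\cE$ is not recursive, then membership in $\E_n(R)$ is undecidable in $\SL_n(R)$ for every $n\ge3$.
\end{Atheorem}

Theorem \ref{ThB} comes in turn from a statement about K\"ahler differentials and the Dennis--Stein symbols $\ds ab$ in Steinberg groups. The definitions are recalled in Section \ref{SecPrelim}.

\begin{Atheorem}\label{ThC}
There are a finitely generated commutative ring $B$ and elements $\eta,x\in B$, with $\eta^2=0$, such that the following are equivalent for every $k\ge1$:
\begin{itemize}
\item[$(i)$] $k\in\cE$.
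\item[$(ii)$] The form $\eta\,d(x^k)$ is exact in $\Omega_B$.
\item[$(iii)$] The form $\eta\,d(x^k)$ is exact in $\Omega_{B\otimes\Q}$.
\item[$(iv)$] The symbol $\ds{\eta}{x^k}$ is trivial in $\St_3(B)$.
\item[$(v)$] The symbol $\ds{\eta}{x^k}$ has finite order in $\K_2(B)$.
\end{itemize}
\end{Atheorem}

Several of the translations that we use are known. The passage from Diophantine equations to differential equations through the operators $x_j\partial/\partial x_j$ is used in \cite{Adl69,DL84,AP12}. The link between $\K_2$ of nilpotent extensions and differentials is due to van der Kallen \cite{Kal71}, Bloch \cite{Blo75}, and Maazen and Stienstra \cite{MS78}. The passage from $\K_2$ to $\K_1$ is Milnor's Mayer--Vietoris construction \cite{Mil71}. Invariants of Nielsen equivalence with values in $\K_1$ were introduced by Lustig and Moriah \cite{LM93}.

The main new step is Proposition \ref{PropExact}. It realizes a linear differential system as the problem of integrating one form on a non-reduced ring. Its starting point is Reiffen's observation \cite{Rei67} that the Poincar\'e lemma can fail for singularities which are not quasi-homogeneous.

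The rank of $Q$ in Theorem \ref{ThA} is large, and we make no claim about cyclic $Q$ or about generating vectors of size greater than $\rk(G)+1$. Likewise, Theorem \ref{ThB} does not address membership in $\E_2(R)$.

\subsection{Applications}
Elementary groups over a finitely generated commutative ring have solvable word problem, since one can compute with their matrices. This fails for their most familiar central extensions.

\begin{Acorollary}\label{CorSt}
There is a finitely generated commutative ring $B$ such that, for every $n\ge4$, the Steinberg group $\St_n(B)$ is a finitely presented central extension of $\E_n(B)$ with unsolvable word problem.
\end{Acorollary}

Over a polynomial ring with coefficients in a field, finitely generated projective modules are free by the Quillen--Suslin theorem, and bases can be computed \cite{LS92}. Over other rings even the existence of a basis can be undecidable.

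\begin{Acorollary}\label{CorProj}
There is a finitely generated reduced commutative ring over which no algorithm decides whether a projective module of rank $3$, given by an idempotent $6\times6$ matrix, is free. The same holds with ``stably free'' in place of ``free''.
\end{Acorollary}

Section \ref{SecPrelim} fixes notation and collects what we need about symbols and about finite presentability. Theorem \ref{ThC} is proved in Section \ref{SecK2}, Theorem \ref{ThB} in Section \ref{SecK1}, and Theorem \ref{ThA} in Section \ref{SecNielsen}. The two corollaries are proved in Section \ref{SecApplications}.

\section{Preliminary results}\label{SecPrelim}

\subsection{Notation and definitions}\label{SecNotation}
We write $\N=\{0,1,2,\dots\}$ and $[g,h]=ghg^{-1}h^{-1}$.

\medskip\noindent\textbf{Rings and differentials.}
Rings are commutative and unital. For a ring $A$, we put $A_\Q=A\otimes\Q$ and denote by $\Omega_A$ the module of K\"ahler differentials of $A$ over $\Z$. A form is \emph{exact} if it lies in $dA$. For an ideal $J$ we have $\Omega_{A/J}=\Omega_A/(J\Omega_A+dJ)$. Hence
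\begin{equation}\label{EqExact}
\omega\in\Omega_A\text{ becomes exact in }\Omega_{A/J}\iff\omega\in dA+J\Omega_A.
\end{equation}

\medskip\noindent\textbf{$K$-groups.}
For $n\ge3$, the Steinberg group $\St_n(A)$ has generators $x_{ij}(a)$, with $1\le i\ne j\le n$ and $a\in A$, and relations
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
[x_{ij}(a),x_{jl}(b)]&=x_{il}(ab)&&(i\ne l),\\
[x_{ij}(a),x_{pl}(b)]&=1&&(j\ne p,\ i\ne l).
\end{align*}
It maps onto $\E_n(A)$ by sending $x_{ij}(a)$ to the elementary matrix $E_{ij}(a)$. The presentation shows that the kernel of $\St_n(A)\to\St_n(A/J)$ is the normal closure of the elements $x_{ij}(a)$ with $a\in J$.

Omitting the index $n$ denotes the direct limit, and we identify a matrix $X$ with $X\oplus1$. We have
\[
\K_2(A)=\ker(\St(A)\to\E(A)),\qquad \K_1(A)=\GL(A)/\E(A),
\]
and $\K_1(A)=A^\times\times\SK_1(A)$, where $\SK_1(A)=\SL(A)/\E(A)$. For $X\in\GL_n(A)$, let $[X]$ be its image in $\K_1(A)/A^\times\simeq\SK_1(A)$. The class of an invertible block triangular matrix is the product of the classes of its diagonal blocks. In particular, invertible triangular matrices have trivial class.

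\medskip\noindent\textbf{Algorithms.}
Elements of a finitely generated group or ring are given as words or integer polynomials in a fixed finite generating set. Our groups and rings depend on $\cE$ but not on the input $k$. So any finite amount of data about them may be built into an algorithm.

\subsection{Dennis--Stein symbols}\label{SecSymbols}
For a unit $w$ of $A$, put
\[
h_{12}(w)=x_{12}(w)x_{21}(-w^{-1})x_{12}(w)\,x_{12}(-1)x_{21}(1)x_{12}(-1).
\]
If $w=1-ab$ is a unit, the \emph{Dennis--Stein symbol} is
\begin{equation}\label{EqSymbol}
\ds ab=x_{21}(-bw^{-1})x_{12}(-a)x_{21}(b)x_{12}(aw^{-1})h_{12}(w)^{-1}.
\end{equation}
Its image in $\E_n(A)$ is the identity. We use the sign convention of \cite[III.5.11]{Wei13}; the older papers write $\ds{-a}{b}$ for this element. We quote two results.

\begin{theorem}[{\cite[Section 9]{DS73}, \cite{KMS75}}]\label{ThDS}
For $n\ge3$, the Dennis--Stein symbols are central in $\St_n(A)$. Whenever the symbols involved are defined, they satisfy
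\begin{align}
\ds ab&=\ds ba^{-1},\label{D1}\\
\ds ab\ds ac&=\ds a{b+c-abc},\label{D2}\\
\ds a{bc}&=\ds{ab}c\ds{ac}b.\label{D3}
\end{align}
\end{theorem}

\begin{theorem}[{\cite{MS78}; see also \cite[Theorem III.5.11.1]{Wei13}}]\label{ThMS}
Let $I$ be a nilpotent ideal of $A$ such that the ring homomorphism $A\to A/I$ splits. The kernel of $\K_2(A)\to\K_2(A/I)$ is the Abelian group generated by the symbols $\ds ab$ with $a\in I$ or $b\in I$. Its defining relations are the instances of \eqref{D1}--\eqref{D3} that involve only such symbols.
\end{theorem}

The next two lemmas are the parts of the comparison between symbols and differentials that we need. The first will show that certain symbols vanish.

\begin{lemma}\label{LemCalculus}
Let $A$ be a $\Z[1/6]$-algebra and let $\ia$ be an ideal with $\ia^2=0$. Let $z=(z_1,\dots,z_p)\in A^p$, let $F\in\Z[1/6][Z_1,\dots,Z_p]$, and write $F_i=\partial F/\partial Z_i$. The following hold in $\St_3(A)$:
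\begin{itemize}
\item[$(i)$] The symbol $\ds ab$ is additive in each of $a\in\ia$ and $b\in A$. It is trivial if $b\in\Z[1/6]$.
\item[$(ii)$] For $a\in\ia$, we have $\ds a{F(z)}=\prod_i\ds{aF_i(z)}{z_i}$.
\item[$(iii)$] If $z_p^\ell\in\ia$ and $Z_p^{\ell+1}$ divides $F$, then $\prod_i\ds{F_i(z)}{z_i}=1$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$. By \eqref{D2}, the symbol $\ds ba$ is additive in $a\in\ia$. By \eqref{D1}, so is $\ds ab$. In particular, the symbol is bi-additive on $\ia\times\ia$. For $a\in\ia$ and $c\in A$,
\[
\ds a{ac}=\ds{a^2}c\ds{ac}a=\ds a{ac}^{-1}.
\]
Applying this to $a'=a/2$ gives $\ds a{ac}=\ds{a'}{a'c}^4=1$. Two uses of \eqref{D2} now give
\[
\ds ab\ds ac=\ds a{b+c-abc}=\ds a{b+c}\ds a{-abc}=\ds a{b+c}.
\]
Taking $b=c=1$ in \eqref{D3} shows that $\ds a1=1$. So $\ds ab=1$ for $b\in\Z$. If $6^eb\in\Z$, then $\ds ab=\ds{6^{-e}a}{6^eb}=1$ by bi-additivity.

$(ii)$ and $(iii)$. If $aw_1\cdots w_q$ is nilpotent, induction on \eqref{D3} gives
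\begin{equation}\label{EqLeibniz}
\ds a{w_1\cdots w_q}=\prod_{j=1}^q\Big\langle a\prod_{i\ne j}w_i,\ w_j\Big\rangle.
\end{equation}
By $(i)$, both assertions are additive in $F$, so we may take $F$ to be a monomial. Write $F(z)=w_1\cdots w_q$, where $w_1$ is the coefficient and the other factors are among the $z_i$. Then $(ii)$ follows from \eqref{EqLeibniz} and $(i)$. For $(iii)$, use \eqref{EqLeibniz} with $a=1$. The left side is $\ds{F(z)}1^{-1}=1$. On the right side every first entry lies in $\ia$, so the factors can be collected by $(i)$.
\end{proof}

The second lemma will show that other symbols do not vanish.

\begin{lemma}\label{LemLog}
Let $A=\Lambda\oplus I$, where $\Lambda$ is a subring and $I$ is a nilpotent ideal. There is a homomorphism
\[
\cL:\K_2(A)\to\Omega_{A_\Q}/dA_\Q
\]
which vanishes on the image of $\K_2(\Lambda)$ and satisfies $\cL\ds ab=a\,db$ whenever $a\in I$ and $a^2=0$.
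\end{lemma}

\begin{proof}
The group $\K_2(A)$ is the direct sum of $\K_2(\Lambda)$ and the kernel described in Theorem \ref{ThMS}. For $a\in I$ or $b\in I$, consider the finite sum
\[
\omega(a,b)=\sum_{i\ge1}\frac{a^ib^{i-1}}i\,db.
\]
It suffices to check that these forms satisfy \eqref{D1}--\eqref{D3} modulo exact forms. Relation \eqref{D3} is the Leibniz rule. Relation \eqref{D1} holds because
\[
\omega(a,b)+\omega(b,a)=d\sum_{i\ge1}\frac{(ab)^i}{i^2}.
\]
Given this, \eqref{D2} follows from $\omega(b,a)+\omega(c,a)=\omega(b+c-abc,a)$. The latter identity is obtained by dividing the formal identity
\[
\log(1-XY)+\log(1-XZ)=\log\big(1-X(Y+Z-XYZ)\big)
\]
by $-X$, substituting $a,b,c$, and multiplying by $da$. The substitution is legitimate because $a\in I$ or $b,c\in I$.
\end{proof}

\subsection{Finitely presented metabelian groups}
The following criterion goes back to Baumslag \cite{Bau73}. We derive it from the theorem of Bieri and Strebel.

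\begin{lemma}\label{LemFP}
Let $Q$ be free Abelian with basis $s_0,t_0,\dots,s_c,t_c$. Let $M$ be a finitely generated $\Z[Q]$-module annihilated by every $1+s_i-t_i$. Then $M\rtimes Q$ is finitely presented.
\end{lemma}

\begin{proof}
For a homomorphism $\chi:Q\to\mathbb R$, let $Q_\chi=\{q:\chi(q)\ge0\}$. By \cite[Theorem A]{BS80}, it suffices to show that, for every $\chi\ne0$, the module $M$ is finitely generated over $\Z[Q_\chi]$ or over $\Z[Q_{-\chi}]$.

Choose $i$ such that $\chi$ is not constant on $\{1,s_i,t_i\}$. After possibly replacing $\chi$ by $-\chi$, its minimum on this set is attained exactly once. Dividing $1+s_i-t_i$ by the minimizing element produces $\rho\in\Z[Q]$ which acts as the identity on $M$ and has $\chi>0$ on its support. Every $q\in Q$ then acts like $q\rho^e$, which lies in $\Z[Q_\chi]$ for large $e$. So generators of $M$ over $\Z[Q]$ also generate it over $\Z[Q_\chi]$.
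\end{proof}

\section{Exact differentials and symbols in $\K_2(B)$}\label{SecK2}
This section proves Theorem \ref{ThC}. We first encode $\cE$ in a differential system of a particular shape, and then build the ring $B$ from that system.

\subsection{Reduction to a first-order system}
We write $\partial_j=\partial/\partial x_j$, and we denote by $\eb_1,\dots,\eb_m$ the standard basis of column vectors of size $m$.

\begin{lemma}\label{LemSystem}
There are $r,m\ge1$ and matrices $D_0,D_1$ over $\Z[x_1,\dots,x_r]$, each with $m$ columns, having the following property. For $k\ge1$, the system
\begin{equation}\label{EqSystem}
D_0\fb=0,\qquad D_1\,\partial_j(\fb-x_1^k\eb_1)=0\quad(1\le j\le r)
\end{equation}
has a solution $\fb\in\Z[x_1,\dots,x_r]^m$ if $k\in\cE$, and has no solution in $\Q[x_1,\dots,x_r]^m$ if $k\notin\cE$.
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat70}, there is an integer polynomial $p$ in $r$ variables such that $k\in\cE$ if and only if $p(a)=0$ for some $a\in\N^r$ with $a_1=k$. The operator $\mathcal P=p(x_1\partial_1,\dots,x_r\partial_r)$ multiplies the monomial $x^a$ by $p(a)$. Write
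\[
\mathcal P=\sum_{|\gamma|\le e}c_\gamma\partial^\gamma,\qquad c_\gamma\in\Z[x_1,\dots,x_r].
\]
For a multi-index $\gamma$, let $\gamma(j)$ be obtained by adding $1$ to its $j$-th entry.

The components of $\fb$ will be unknowns $z$, $w_2,\dots,w_r$, $f_\gamma$ for $|\gamma|\le e$, and $f'_\gamma$ for $|\gamma|<e$, with $z$ listed first. Let $D_0\fb=0$ consist of the equations
\begin{gather}
f_\gamma=f'_\gamma+\sum_{j=1}^rx_jf_{\gamma(j)}\quad(|\gamma|<e),\label{EqA1}\\
\sum_{|\gamma|\le e}c_\gamma f_\gamma=0,\qquad z=f_0+\sum_{j=2}^r(x_j-1)w_j.\label{EqA2}
\end{gather}
Let the rows of $D_1$ be the linear forms $z$ and $f'_\gamma+\sum_jx_jf_{\gamma(j)}$, for $|\gamma|<e$. The second part of \eqref{EqSystem} then reads
\begin{equation}\label{EqA3}
dz=d(x_1^k),\qquad df'_\gamma+\sum_{j=1}^rx_j\,df_{\gamma(j)}=0\quad(|\gamma|<e).
\end{equation}
In the presence of \eqref{EqA1}, the last equation is equivalent to $df_\gamma=\sum_jf_{\gamma(j)}dx_j$. So these equations say that $f_\gamma=\partial^\gamma f_0$ for all $\gamma$.

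A rational solution therefore satisfies $\mathcal Pf_0=0$ and
\[
f_0(x_1,1,\dots,1)=x_1^k+\text{constant}.
\]
Since $k\ge1$, some monomial $x^a$ with $a_1=k$ occurs in $f_0$. Then $p(a)=0$, and $k\in\cE$.

Conversely, let $p(a)=0$ with $a_1=k$. Put $f_\gamma=\partial^\gamma x^a$ and $z=x_1^k$, and define $f'_\gamma$ by \eqref{EqA1}. Since $x_1^k-x^a$ lies in the ideal $(x_2-1,\dots,x_r-1)$ of $\Z[x_1,\dots,x_r]$, we can choose integral $w_j$ satisfying \eqref{EqA2}. This gives an integral solution.
\end{proof}

\subsection{Differential systems related to exactness}\label{SecB}
Keep $r,m,D_0,D_1$ as in Lemma \ref{LemSystem}, and set
\[
\Lambda=\Z[1/6][x_1,\dots,x_r],\qquad P=\Lambda[u,v],\qquad
\theta_u=u\partial_u,\quad\theta_v=v\partial_v.
\]
Let $\ell=2(5m)^3+1$. For $1\le s\le5m$, put
\[
\alpha_s=2s,\qquad\beta_s=2\ell-2s^3,\qquad\mu_s=u^{\alpha_s}v^{\beta_s}.
\]
Then $\ell+1\le\beta_s<2\ell$. As $s$ increases, $\alpha_s$ increases and $\beta_s$ decreases, by at least $2$ at each step. Consequently,
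\begin{equation}\label{EqApart}
\text{if }s\ne s',\text{ then neither }\mu_s/u\text{ nor }\mu_s/v\text{ divides }\mu_{s'}.
\end{equation}

Divide the indices into the $m$ blocks $\{5i-4,\dots,5i\}$. Let $\pi:P\to\Lambda^m$ be the $\Lambda$-linear map whose $i$-th coordinate is the sum of the coefficients of the five monomials $\mu_s$ in the $i$-th block. Both $\pi$ and $\theta_u$ commute with $\partial_1,\dots,\partial_r$.

\begin{lemma}\label{LemEta}
For $1\le i\le m$, there is a $\Z[1/6]$-linear combination $\eta_i$ of the monomials in the $i$-th block such that
\[
\pi(\theta_u\eta_i)=\eb_i,\qquad
\pi(\eta_i)=\pi(\theta_u^2\eta_i)=\pi(\theta_v\eta_i)=\pi(\theta_u\theta_v\eta_i)=0.
\]
\end{lemma}

\begin{proof}
These are five linear equations in five coefficients. The rows of their matrix are the values on the block of $1,\alpha_s,\alpha_s^2,\beta_s,\alpha_s\beta_s$. These are integer polynomials in $s$ of degrees $0,1,2,3,4$, with leading coefficients $1,2,4,-2,-4$. The Vandermonde determinant of five consecutive integers is $288=2^5\cdot3^2$. So the matrix is invertible over $\Z[1/6]$.
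\end{proof}

Define a $\Lambda$-linear map on $P$, and an ideal of $P$, by
\[
\lambda(F)=\big(D_0\pi(F),\ D_1\pi(\theta_uF)\big),\qquad
J=\{F\in(u,v):\lambda(PF)=0\}.
\]
We set
\[
B=P/J,\qquad\eta=\eta_1,\qquad x=x_1,
\]
and use the same letters for elements of $P$ and their images in $B$.

The value $\lambda(F)$ depends only on the coefficients of the $\mu_s$ in $F$. Hence $J$ contains $u^{10m+1}$ and $v^{2\ell}$. It follows that $B=\Lambda\oplus I$, where $I=(u,v)B$ is nilpotent. The ideal $\ia=v^\ell B$ has square zero and contains $\eta$.

\begin{proposition}\label{PropExact}
Let $k\ge1$.
\begin{itemize}
\item[$(i)$] If \eqref{EqSystem} has a solution in $\Lambda^m$, then there is $F\in v^{\ell+1}P$ such that $J$ contains
\[
\partial_uF,\qquad\partial_vF,\qquad\partial_jF-\eta\,\partial_j(x^k)\quad(1\le j\le r).
\]
\item[$(ii)$] If $\eta\,d(x^k)$ is exact in $\Omega_{B_\Q}$, then \eqref{EqSystem} has a solution in $\Lambda_\Q^m$.
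\end{itemize}
\end{proposition}

\begin{proof}
$(i)$. For any $\fb=(f_i)\in\Lambda^m$, put $F_\fb=\sum_if_i\eta_i\in v^{\ell+1}P$. Lemma \ref{LemEta} gives
\[
\lambda(F_\fb)=(0,D_1\fb),\qquad
\lambda(u\partial_uF_\fb)=(D_0\fb,0),\qquad
\lambda(v\partial_vF_\fb)=(0,0).
\]
Let $\nu$ be a monomial in $u$ and $v$. By \eqref{EqApart}, one of the $\mu_s$ can occur in $\nu F_\fb$ only if $\nu=1$, in $\nu\partial_uF_\fb$ only if $\nu=u$, and in $\nu\partial_vF_\fb$ only if $\nu=v$. Therefore
\[
F_\fb\in J\iff D_1\fb=0,\qquad
\partial_uF_\fb\in J\iff D_0\fb=0,
\]
and $\partial_vF_\fb\in J$ always. Finally,
\[
\partial_jF_\fb-\eta\,\partial_j(x^k)=F_{\partial_j(\fb-x^k\eb_1)}.
\]
So $F=F_\fb$ works when $\fb$ solves \eqref{EqSystem}.

$(ii)$. Extend $\pi$ and $\lambda$ to $P_\Q$. Then $\lambda$ vanishes on the ideal $JP_\Q$. By \eqref{EqExact}, there is $F\in P_\Q$ such that all coefficients of $dF-\eta\,d(x^k)$ in the basis $dx_1,\dots,dx_r,du,dv$ lie in $JP_\Q$. Put $\fb=\pi(\theta_uF)$. The first component of the identity $\lambda(u\partial_uF)=0$ is $D_0\fb=0$. The second component of $\lambda(\partial_jF-\eta\,\partial_j(x^k))=0$ is $D_1\partial_j(\fb-x^k\eb_1)=0$.
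\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Suppose $k\in\cE$. By Lemma \ref{LemSystem}, we may take $F$ as in Proposition \ref{PropExact}.$i$. Then $dF=\eta\,d(x^k)$ in $\Omega_B$, which proves $(ii)$. Apply Lemma \ref{LemCalculus} to $\ia=v^\ell B$ and $z=(x_1,\dots,x_r,u,v)$. In $\St_3(B)$ we obtain
\[
1=\ds{\partial_uF}u\ds{\partial_vF}v\prod_j\ds{\partial_jF}{x_j}
=\prod_j\ds{\eta\,\partial_j(x^k)}{x_j}=\ds\eta{x^k},
\]
which proves $(iv)$.

Clearly $(ii)$ implies $(iii)$, and $(iv)$ implies $(v)$. The map $\cL$ of Lemma \ref{LemLog} takes values in a $\Q$-vector space and sends $\ds\eta{x^k}$ to $\eta\,d(x^k)$. So $(v)$ implies $(iii)$. Finally, $(iii)$ implies $(i)$ by Proposition \ref{PropExact}.$ii$ and Lemma \ref{LemSystem}.
\end{proof}

\section{Elementary matrices over $P\times_BP$}\label{SecK1}
In this section we prove Theorem \ref{ThB}. We then enlarge the ring so that it is generated by units, as required for a metabelian group.

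\subsection{From $\K_2$ to $\SK_1$}
With $P$ and $J$ as in Section \ref{SecB}, let
\[
R=P\times_BP=\{(f,f')\in P\times P:f-f'\in J\}.
\]
This ring is reduced and has no $\Z$-torsion. It is generated by the diagonal copy of $P$ and the elements $(f,0)$, where $f$ runs over a finite generating set of the ideal $J$. Hence it is finitely generated. We now also write $x$ for $(x_1,x_1)\in R$.

Let $a,b$ be indeterminates. In the word \eqref{EqSymbol}, with $h_{12}(w)$ written out, replace $w$ by $1-ab$ and $w^{-1}$ by $1+ab$. This defines $y(a,b)\in\St_3(\Z[a,b])$, which reduces to $\ds ab$ modulo $a^2$. Its image $Y(a,b)\in\E_2(\Z[a,b])$ is therefore congruent to the identity modulo $a^2$. Since $\eta^2\in J$, we obtain a matrix
\[
A(t)=\big(Y(\eta,t),\,I_2\big)\in\SL_2(R[t]).
\]

\begin{proof}[Proof of Theorem \ref{ThB}]
Put $y_k=y(\eta,x_1^k)\in\St_3(P)$ and $Y_k=Y(\eta,x_1^k)$. Then $A_k=(Y_k,I_2)$, and the image of $y_k$ in $\St_3(B)$ is $\ds\eta{x^k}$.

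$(i)$. If $k\in\cE$, this image is trivial by Theorem \ref{ThC}. So $y_k$ is a product of conjugates of elements $x_{ij}(f)$ with $f\in J$. Hence $A_k$ is a product of matrices
\[
\big(XE_{ij}(f)X^{-1},\,I_3\big)=(X,X)\,E_{ij}((f,0))\,(X,X)^{-1},
\]
with $X\in\E_3(P)$. All of them lie in $\E_3(R)$.

$(ii)$. Suppose that $A_k^e\in\E(R)$ for some $e\ge1$. Lift $A_k^e$ to an element of $\St(R)$, and let $z_1,z_2\in\St(P)$ be the two projections of this lift. They have the same image in $\St(B)$. Both $z_2$ and $z_1^{-1}y_k^e$ lie in $\K_2(P)$, and the image of their product in $\K_2(B)$ is $\ds\eta{x^k}^e$.

Since $\Lambda$ is regular and Noetherian, $\K_2(\Lambda)\to\K_2(\Lambda[u,v])$ is an isomorphism \cite[Section 6]{Qui73}. So $\ds\eta{x^k}^e$ comes from $\K_2(\Lambda)$ and is killed by the map $\cL$ of Lemma \ref{LemLog}. Thus $\eta\,d(x^k)$ is exact in $\Omega_{B_\Q}$, and $k\in\cE$ by Theorem \ref{ThC}.

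The last assertion follows, as $A_k$ is computable from $k$.
\end{proof}

\subsection{Adjoining units}

\begin{proposition}\label{PropS}
There is a reduced ring $S\supset R$ without $\Z$-torsion such that:
\begin{itemize}
\item[$(i)$] $S$ contains elements $X_1,\dots,X_c$, with $c\ge1$, such that each $X_i$ and $1+X_i$ is a unit, and these units and their inverses generate the ring $S$.
\item[$(ii)$] If $k\notin\cE$, then $[A_k]\ne1$ in $\SK_1(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Shanks' cubic \cite{Sha74}
\[
f_\rho(X)=X^3-\rho X^2-(\rho+3)X-1,
\]
whose discriminant is $(\rho^2+3\rho+9)^2$. Let $\rho_1,\dots,\rho_c$ generate the ring $R$, and set
\[
S=R[X_1,\dots,X_c]/\big(f_{\rho_1}(X_1),\dots,f_{\rho_c}(X_c)\big).
\]
This is a free $R$-module of rank $3^c$, so it has no $\Z$-torsion. Since $f_\rho(0)=-1$ and $f_\rho(-1)=1$, the elements $X_i$ and $1+X_i$ are units. The identity
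\[
\rho_i=(X_i^3-3X_i-1)X_i^{-1}(1+X_i)^{-1}
\]
completes the proof of $(i)$.

Let $K$ be the fraction field of $P$. By flatness, $S$ embeds in $S\otimes_R(K\times K)$. The equation $\rho^2+3\rho+9=0$ has no solution in $P$, so the cubics are separable over both factors $K$. Thus $S$ embeds in a product of \'etale $K$-algebras, and is reduced.

Restriction of scalars from $S$ to $R$ sends elementary matrices to products of elementary matrices. Up to a permutation of the basis, it sends $A_k$ to the direct sum of $3^c$ copies of $A_k$. So if $[A_k]=1$ in $\SK_1(S)$, then $[A_k]^{3^c}=1$ in $\SK_1(R)$. Assertion $(ii)$ follows from Theorem \ref{ThB}.
\end{proof}

\section{Nielsen equivalence classes and $\T$-systems of $M\rtimes Q$}\label{SecNielsen}
We now construct the group of Theorem \ref{ThA} from the ring $S$ of Proposition \ref{PropS}.

\subsection{The group and its generating vectors}
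Put $\kappa=2c+2$ and $N=\kappa+2$, and let
\[
\Sigma=S[\varepsilon]/(\varepsilon^N),\qquad X_0=X_1+\varepsilon.
\]
The elements $X_0$ and $1+X_0$ are units of $\Sigma$. Let $Q$ be free Abelian with basis $s_0,t_0,\dots,s_c,t_c$. The assignments $s_i\mapsto X_i$ and $t_i\mapsto1+X_i$ define a surjection $\Z[Q]\to\Sigma$. We set
\[
M=\bigoplus_{i=1}^N\Sigma/(\varepsilon^i),\qquad G=M\rtimes Q,
\]
and denote by $b_i$ the identity element of the $i$-th summand. The summands have different lengths in order to restrict the automorphisms of $G$.

The group $G$ is torsion-free, and it is finitely presented by Lemma \ref{LemFP}. We write its elements as $mq$, with $m\in M$ and $q\in Q$, and use additive notation inside $M$. List the basis of $Q$ as $q_1,\dots,q_\kappa$, with $q_\kappa=t_1$. Then $q_\kappa-1$ acts on $M$ as the unit $X_1$. Since
\begin{equation}\label{EqComm}
[mq,q_\kappa]=(1-q_\kappa)m,
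\end{equation}
we have $[G,G]=M$. For $A\in\SL_3(S)$, define
\[
\gb(A)=\big((b_1,b_2,b_3)A,\ b_4q_1,\ \dots,\ b_Nq_{\kappa-1},\ q_\kappa\big)\in G^{N+1}.
\]

\begin{lemma}\label{LemMoves}
The vector $\gb(A)$ generates $G$. If $A\in\E_3(S)$, then $\gb(A)$ is Nielsen equivalent to $\gb(I_3)$.
\end{lemma}

\begin{proof}
The subgroup $H$ generated by $\gb(A)$ maps onto $Q$, so $H\cap M$ is a $\Sigma$-submodule. It contains $b_1,b_2,b_3$ because $A$ is invertible, and it contains $b_4,\dots,b_N$ by \eqref{EqComm}. Hence $H=G$.

Let $i\ne j$ be in $\{1,2,3\}$, and let $q\in Q$. Choose a word $w$ in the last $\kappa$ entries whose value maps to $q$. The substitution $g_i\mapsto g_i\,wg_j^{\pm1}w^{-1}$ comes from an automorphism of $F_{N+1}$, since $wg_j^{\pm1}w^{-1}$ does not involve $g_i$. It adds $\pm qg_j$ to $g_i$ in $M$. The images of the elements $\pm q$ span $\Sigma\supset S$. So these substitutions realize all elementary column operations on $A$.
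\end{proof}

\subsection{Nielsen equivalence}
Let a bar denote reduction modulo $\varepsilon$. Thus $\overline\Sigma=S$, and $\overline M=S^N$ has basis $\overline b_1,\dots,\overline b_N$. Define
\[
\delta:G\to S^{N+1},\qquad\delta(mq)=\begin{pmatrix}\overline m\\ \overline q-1\end{pmatrix}.
\]
If $g=mq$ and $g'\in G$, then
\begin{equation}\label{EqDer}
\delta(gg')=\delta(g)+\overline q\,\delta(g'),\qquad
\delta(g^{-1})=-\overline q^{\,-1}\delta(g).
\end{equation}
For $\gb=(g_i)\in G^n$, let $\Jac(\gb)$ be the $(N+1)\times n$ matrix with columns $\delta(g_i)$.

\begin{lemma}\label{LemJac}
The following hold:
\begin{itemize}
\item[$(i)$] $\Jac(\gb(A))$ is invertible, and its class in $\SK_1(S)$ is $[A]$.
\item[$(ii)$] $\rk(G)=N+1$.
\item[$(iii)$] If $\gb,\gb'\in\V_n(G)$ are Nielsen equivalent, then $\Jac(\gb')=\Jac(\gb)\Psi$ for some $\Psi\in\GL_n(S)$ with $[\Psi]=1$.
\end{itemize}
\end{lemma}

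\begin{proof}
$(i)$. The matrix is block lower triangular, with diagonal blocks $A$, $I_{\kappa-1}$ and $X_1$.

$(ii)$. If $\gb$ generates $G$, then by \eqref{EqDer} the columns of $\Jac(\gb)$ span the same module as $\delta(G)$. By $(i)$, this module is $S^{N+1}$. So $\gb$ has at least $N+1$ entries, and Lemma \ref{LemMoves} gives equality.

$(iii)$. By \eqref{EqDer}, each move \eqref{EqMoves} multiplies $\Jac(\gb)$ on the right by an invertible triangular matrix.
\end{proof}

\subsection{T-systems}
It remains to control the effect of $\Aut(G)$ on these matrices.

\begin{lemma}\label{LemAut}
Let $\phi\in\Aut(G)$. There are a ring automorphism $\sigma$ of $S$ and an upper triangular matrix $T\in\GL_{N+1}(S)$ such that $\delta(\phi(g))=T\,\sigma(\delta(g))$ for every $g\in G$.
\end{lemma}

\begin{proof}
Since $M=[G,G]$, the automorphism $\phi$ preserves $M$ and induces some $\sigma\in\Aut(Q)$. The restriction of $\phi$ to $M$ is $\sigma$-semilinear, so $\sigma$ preserves the annihilator of $M$ in $\Z[Q]$. As $M$ is a faithful $\Sigma$-module, $\sigma$ induces a ring automorphism of $\Sigma$. Because $S$ is reduced, $\varepsilon\Sigma$ is the nilradical of $\Sigma$. It is therefore preserved, and $\sigma$ induces an automorphism of $S$ as well.

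It follows that $\phi$ preserves $\varepsilon M$ and each submodule $\{m:\varepsilon^im=0\}$. The image of the latter in $\overline M$ is $S\overline b_1+\dots+S\overline b_i$. Hence
\[
\overline{\phi(m)}=T_0\,\sigma(\overline m)\qquad(m\in M)
\]
for an invertible upper triangular matrix $T_0$.

Write $\phi(q)=\xi(q)\sigma(q)$ with $\xi(q)\in M$, and let $q'=\sigma^{-1}(q_\kappa)$. Since $\phi(q)$ and $\phi(q')$ commute,
\[
(q_\kappa-1)\xi(q)=(\sigma(q)-1)\xi(q').
\]
So $\xi(q)=(\sigma(q)-1)m_0$, where $m_0=X_1^{-1}\xi(q')$. The matrix
\[
T=\begin{pmatrix}T_0&\overline m_0\\0&1\end{pmatrix}
\]
has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Set $\gb_0=\gb(I_3)$ and $\gb_k=\gb(A_k)$ for $k\ge1$. These vectors belong to $\V_{\rk(G)}(G)$ by Lemmas \ref{LemMoves} and \ref{LemJac}. Fix preimages in $\Z[Q]$ of $x$ and of the coefficients of $A(t)$. Substitution then gives the entries of $\gb_k$ as words in the $b_i$ and $q_j$, so the sequence is computable.

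Theorem \ref{ThB} and Lemma \ref{LemMoves} show that $(i)$ implies $(ii)$. Clearly $(ii)$ implies $(iii)$ and $(iv)$, and each of these implies $(v)$.

Assume $(v)$. Then $(\gb_k,1)$ is Nielsen equivalent to $(\phi(\gb_0),1)$ for some $\phi\in\Aut(G)$. By Lemma \ref{LemAut}, the matrix $Z=\Jac(\phi(\gb_0))$ equals $T\sigma(\Jac(\gb_0))$. This is a product of two invertible triangular matrices, so $[Z]=1$. Lemma \ref{LemJac}.$iii$ provides $\Psi\in\GL_{N+2}(S)$ with $[\Psi]=1$ and\[
\begin{pmatrix}\Jac(\gb_k)&0\end{pmatrix}=\begin{pmatrix}Z&0\end{pmatrix}\Psi.
\]
Thus
\[
\Psi=\begin{pmatrix}Z^{-1}\Jac(\gb_k)&0\\ *&w\end{pmatrix}
\]
for some $w\in S^\times$. Taking classes gives $[A_k]=[\Jac(\gb_k)]=1$ in $\SK_1(S)$. By Proposition \ref{PropS}, we have $k\in\cE$.
\end{proof}

\section{Steinberg groups and projective modules}\label{SecApplications}
In this section $\cE$ is not recursive.

\begin{proof}[Proof of Corollary \ref{CorSt}]
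Let $B$ be the ring of Theorem \ref{ThC} and let $n\ge4$. As $B$ is a finitely presented ring, $\St_n(B)$ is finitely presented \cite[Theorem 3]{KM99}. As $B$ is commutative, the kernel of $\St_n(B)\to\E_n(B)$ is central \cite{Kal77}.

The Steinberg relations express $x_{ij}(f)$, for any integer polynomial $f$ in the generators of $B$, as an explicit word in a fixed finite generating set of $\St_n(B)$. So a word for $\ds\eta{x^k}$ can be computed from $k$, using \eqref{EqSymbol} with $w^{-1}=1+\eta x^k$. By Theorem \ref{ThC}, this word is trivial if and only if $k\in\cE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorProj}]
Choose a surjection $P'\to R$ from a polynomial ring over $\Z$ in finitely many variables. The ring $R'=P'\times_RP'$ is finitely generated and reduced. Regard $A_k$ as an element of $\SL_3(R)$, and let
\[
W_k=\{(a,b)\in(P')^3\times(P')^3:A_ka=b\text{ in }R^3\}.
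\]
This is a projective $R'$-module of rank $3$ \cite[Section 2]{Mil71}.

Whitehead's lemma writes $A_k\oplus A_k^{-1}$ explicitly as a product of elementary matrices. So we can compute a lift $U\in\E_6(P')$ of it. If $\Pi=I_3\oplus0_3$, then $(U\Pi U^{-1},\Pi)$ is an idempotent matrix over $R'$ with image isomorphic to $W_k$. Its entries can be expressed in the generators of $R'$ by a search, since equality in $P'\times P'$ is decidable.

If $k\in\cE$, then $A_k\in\E_3(R)$ lifts to $\GL_3(P')$, and $W_k$ is free. Conversely, suppose that $W_k$ is stably free. In the exact sequence
\[
\K_1(P')\oplus\K_1(P')\to\K_1(R)\to\K_0(R')
\]
of \cite[Theorem 3.3]{Mil71}, the class of $A_k$ maps, up to sign, to $[W_k]-[(R')^3]=0$. Since $\K_1(P')=\{\pm1\}$, we get $[A_k]=1$ in $\SK_1(R)$. Hence $k\in\cE$ by Theorem \ref{ThB}.
\end{proof}

\end{document}
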